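\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,graphicx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\iscontr}{\mathrm{isContr}}
\newcommand*\sq{\mathbin{\vcenter{\hbox{\rule{.3ex}{.3ex}}}}}
\DeclarePairedDelimiter{\trunc}{\lVert}{\rVert}

\title{Deloopings as families of torsors in~homotopy~type~theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

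\begin{document}

\begin{abstract}
A theorem of W\"arn says that a pointed type has a unique delooping, given by
its type of torsors, whenever its type of pointed torsors is contractible. In
this note, we prove this by one short calculation of the type of deloopings,
which gives existence and uniqueness together. We also simplify the companion
results on maps, by showing that looping a map amounts to evaluating a section
at the base point.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{delooping} of a pointed type $X$ is a pointed connected type together
with an identification of its loop space with $X$. When is there exactly one?
W\"arn \cite[Theorem~2]{warn} showed that it suffices for the type of pointed
$X$-torsors to be contractible. This covers every $n$-connected,
$2n$-truncated $X$, and so gives a form of the stabilisation theorem of
\cite{highergroups}. His proof builds one delooping and then compares an
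arbitrary delooping with it. The comparison is the delicate part: one defines
a map, computes its action on loops, matches this with the given pointed
equivalences, and appeals to Whitehead's principle.

We show that this comparison can be left out. A delooping is the same thing as
a family of torsors with contractible total space, and the whole theorem can be
read off from this description. That is the content of the proof of
Theorem~\ref{thm}, which depends on nothing else in the note. The remaining
pages recover the consequences for types and maps, and give one further
application. We use univalence, propositional truncation and elementary facts
from \cite{hottbook}. No result of \cite{warn} is assumed.

\subsection*{Notation}

Our conventions are those of \cite{warn}. Thus $(a : A) \to B\,a$ and
$(a : A) \times B\,a$ are dependent products and sums, $\UU$ is a univalent
universe, and $\trunc{A}$ is propositional truncation. A pointed type
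$A : \UU_\pt$ has components $|A|$ and $\pt_A$, and a pointed map
$F : A \to_\pt B$ has components $|F|$ and $\pt_F : |F|\,\pt_A = \pt_B$. Paths
are concatenated from left to right, $p_*$ is transport along $p$, and
$|\Omega F|\,p \coloneqq (\pt_F^{-1} \sq \ap_{|F|}\,p) \sq \pt_F$. The fibre
of $f$ over $b$ is $\fib_f\,b \coloneqq (a : A) \times (f\,a = b)$.
Connectedness is defined recursively: $(-2)$-connectedness is no condition,
and an $(n+1)$-connected type is a merely inhabited type with $n$-connected
identity types.

By \emph{choice} we mean the distributivity of dependent products over
dependent sums \cite[Theorem~2.15.7]{hottbook}. We freely use two other facts.
A sum over a contractible type is equivalent to any one of its summands
\cite[Lemma~3.11.9]{hottbook}, so the domain of a map into a contractible type
is equivalent to any one of its fibres. And a fibrewise map has the same
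fibres as the induced map of total spaces \cite[Theorem~4.7.6]{hottbook}.

\section{Delooping types}

Fix $X : \UU_\pt$. We regard being a torsor and being a delooping as two kinds
of structure on an unpointed type.

\begin{defi}
For $Y, Z : \UU$, put
\begin{align*}
\tors(Y) &\coloneqq \trunc{Y} \times \big((y : Y) \to X \simeq_\pt (Y, y)\big),\\
\del(Z) &\coloneqq (z_0 : Z) \times \big((z : Z) \to \trunc{z_0 = z}\big)
  \times \big(X \simeq_\pt \Omega(Z, z_0)\big).
\end{align*}
The types of \emph{torsors}, \emph{pointed torsors} and \emph{deloopings} are
\[
TX \coloneqq (Y : \UU) \times \tors(Y), \qquad
PX \coloneqq (t : TX) \times |t|, \qquad
DX \coloneqq (Z : \UU) \times \del(Z),
\]
where $|t|$ is the underlying type of the torsor $t$.%
\footnote{The definition of $TX$ is W\"arn's, and we keep his convention that
$TX$ is treated as an element of $\UU$. This is justified, for instance, by the
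replacement principle of \cite{join}.}
\end{defi}

To say that $X$ has a \emph{unique} delooping is to say that $DX$ is
contractible. Uniqueness therefore covers the base point and the pointed
equivalence as well as the underlying type.

\begin{theorem}\label{thm}
Suppose $PX$ is contractible. Then $\del(Z) \simeq (Z \simeq TX)$ for every
type $Z$. Consequently $TX$ is a delooping of $X$, and it is the unique one.
\end{theorem}
\begin{proof}
We calculate
\begin{align}
\del(Z)
&\simeq (z_0 : Z) \times \big((z : Z) \to \tors(z_0 = z)\big) \label{one}\\
&\simeq (E : Z \to \UU) \times \iscontr\big((z : Z) \times E\,z\big)
   \times \big((z : Z) \to \tors(E\,z)\big) \label{two}\\
&\simeq (f : Z \to TX) \times \iscontr\big((z : Z) \times |f\,z|\big)
   \label{three}\\
&\simeq (Z \simeq TX). \label{four}
\end{align}
Step \eqref{one} is path induction: giving $X \simeq_\pt (z_0 = z, p)$ for all
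$z$ and $p$ is equivalent to giving it for $z_0$ and $\refl$.

Step \eqref{two} is the fundamental theorem of identity types, which says that
$z_0 \mapsto (z_0 = -)$ is an equivalence from $Z$ to the type of families over
$Z$ with contractible total space. Its inverse takes the first component of
the centre $(z_0, y_0)$. Indeed, $p \mapsto p_*\,y_0$ induces a map between
contractible total spaces, so it is a fibrewise equivalence
$(z_0 = z) \simeq E\,z$, and univalence gives $(z_0 = -) = E$.

Step \eqref{three} is choice. For \eqref{four}, contracting a singleton gives
\begin{equation}\label{total}
(z : Z) \times |f\,z| \;\simeq\; ((t, y) : PX) \times \fib_f\,t.
\end{equation}
If $f$ is an equivalence, the right-hand side is equivalent to $PX$, and so is
contractible. Conversely, since $PX$ is contractible, the right-hand side is
equivalent to $\fib_f\,t$ for any torsor $t$ that has a point. Every torsor
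merely has one, so if \eqref{total} is contractible then so is every fibre of
$f$. Both conditions on $f$ are propositions, and \eqref{four} follows.

The identity of $TX$ now gives an element of $\del(TX)$, and
$DX \simeq (Z : \UU) \times (Z \simeq TX)$ is contractible by univalence.
\end{proof}

To apply the theorem, we need to bound the truncation level of $PX$. The tool
for this is standard (compare \cite[Lemma~8.6.1]{hottbook}), and we prove it
for completeness. For a family $B$ over $A$ and $a : A$, let
$\ev_a : ((x : A) \to B\,x) \to B\,a$ be evaluation. For $g : A \to C$, let
\[ N(g) \coloneqq (c : C) \times \big((x : A) \to c = g\,x\big) \]
be the type of nullhomotopies of $g$. By path induction, $s\,a = b$ is
equivalent to $(x : A) \to (p : a = x) \to s\,x = p_*\,b$. Hence, by choice,
\begin{equation}\label{fibre}
\fib_{\ev_a}\,b \;\simeq\; (x : A) \to N\big((p : a = x) \mapsto p_*\,b\big).
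\end{equation}

\begin{lemma}\label{sections}
Let $n \ge -1$ and $m \ge -2$, and let $A$ be an $n$-connected type.
\begin{enumerate}
\item[(i)] If $a : A$ and $B$ is a family of $(n+m+1)$-truncated types over
$A$, then $\ev_a$ has $m$-truncated fibres.
\item[(ii)] If $C$ is $(n+m+2)$-truncated and $g : A \to C$, then $N(g)$ is
$m$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, (i) implies (ii). The conclusion of (ii) is a proposition, so we
may pick $a : A$. Then $(c, h) \mapsto (c, h\,a)$ maps $N(g)$ to the
contractible type $(c : C) \times (c = g\,a)$. So $N(g)$ is equivalent to the
fibre over $(g\,a, \refl)$, which is a fibre of $\ev_a$ for the
$(n+m+1)$-truncated family $x \mapsto (g\,a = g\,x)$.

We prove (i) by induction on $n$. If $n = -1$, then $\ev_a$ is a map between
$m$-truncated types. If $n \ge 0$, then each $a = x$ is $(n-1)$-connected, so
each factor in \eqref{fibre} is $m$-truncated by (ii) for $n-1$.
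\end{proof}

Note that a type of pointed maps is a fibre of $\ev_a$ for a constant family,
so (i) applies to it.

\begin{cor}\label{pointedtorsors}
Let $n \ge -1$ and $m \ge -2$. For $X$ that is $n$-connected and
$(2n+m+2)$-truncated, $PX$ is $m$-truncated.
\end{cor}
\begin{proof}
A pointed torsor is a pointed type $W$ with a function
$\mu : (y : |W|) \to X \simeq_\pt (|W|, y)$, mere inhabitation being automatic.
Evaluating $\mu$ at $\pt_W$ maps $PX$ to
$(W : \UU_\pt) \times (X \simeq_\pt W)$, which is contractible by univalence.
Taking the fibre over $(X, \id)$, we get
\begin{equation}\label{hspace}
PX \simeq \big(\mu : (x : |X|) \to X \simeq_\pt (|X|, x)\big)
  \times (\mu\,\pt_X = \id).
\end{equation}
By Lemma~\ref{sections}(i), $X \to_\pt (|X|, x)$ is $(n+m+1)$-truncated, and
hence so is its subtype of equivalences. (If $n+m+1 = -2$, then $X$ is
contractible and the subtype is everything.) The right-hand side of
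\eqref{hspace} is a fibre of $\ev_{\pt_X}$ for this family of subtypes, so
Lemma~\ref{sections}(i) applies again.
\end{proof}

\begin{cor}\label{stable}
Let $X$ be $n$-connected. Suppose that $X$ is $2n$-truncated, or that $X$ is
$(2n+1)$-truncated and $\trunc{TX}$ holds. Then $X$ has a unique delooping,
namely $TX$.
\end{cor}
\begin{proof}
By Corollary~\ref{pointedtorsors}, $PX$ is contractible in the first case and
a proposition in the second. In the second case it is also merely inhabited,
because every torsor merely has a point. Now apply Theorem~\ref{thm}.
\end{proof}

\section{Delooping maps}

Let $A$ and $B$ be pointed types, with base points $a$ and $b$. We want to
understand the fibres of
$\Omega : (A \to_\pt B) \to (\Omega A \to_\pt \Omega B)$. It turns out that
Lemma~\ref{sections} already describes them, because $\Omega$ is an evaluation
map. For $x : |A|$, put
\[ M\,x \coloneqq (y : |B|) \times \big((a = x) \to (b = y)\big). \]
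To identify $(y, h)$ with $(y', h')$ in $M\,x$, it suffices to give
$r : y = y'$ with $h\,q \sq r = h'\,q$ for all $q$.

\begin{lemma}\label{eval}
There are equivalences
\[
\sigma : (A \to_\pt B) \simeq \big((x : |A|) \to M\,x\big), \qquad
\psi : (\Omega A \to_\pt \Omega B) \simeq M\,a
\]
such that $\ev_a \circ \sigma = \psi \circ \Omega$.
\end{lemma}
\begin{proof}
Define
\[
\sigma\,F\,x \coloneqq \big(|F|\,x,\; q \mapsto \pt_F^{-1} \sq \ap_{|F|}\,q\big),
\qquad \psi\,f \coloneqq (b, |f|).
\]
By choice and path induction, a section of $M$ amounts to a function
$G : |A| \to |B|$ and a path $b = G\,a$. In these terms $\sigma$ sends $F$ to
$(|F|, \pt_F^{-1})$, so it is an equivalence. Next,
$(y, h) \mapsto (y, h\,\refl)$ maps $M\,a$ to the contractible type
$(y : |B|) \times (b = y)$. Its fibre over $(b, \refl)$ is
$\Omega A \to_\pt \Omega B$, included by $\psi$, so $\psi$ is an equivalence.
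Finally, $r \coloneqq \pt_F$ identifies $\sigma\,F\,a$ with $\psi(\Omega F)$,
by the definition of $|\Omega F|$.
\end{proof}

\begin{cor}\label{maps}
Let $n \ge 0$ and $m \ge -2$. If $A$ is $n$-connected and $B$ is
$(2n+m+2)$-truncated, then $\Omega$ has $m$-truncated fibres. In particular it
is an equivalence when $B$ is $2n$-truncated.
\end{cor}
\begin{proof}
Here $\Omega A$ is $(n-1)$-connected and $\Omega B$ is $(2n+m+1)$-truncated,
so $M\,a \simeq (\Omega A \to_\pt \Omega B)$ is $(n+m+1)$-truncated by
Lemma~\ref{sections}(i). As $A$ is connected, the same holds for every $M\,x$.
Apply Lemma~\ref{sections}(i) to $M$, and use Lemma~\ref{eval}.
\end{proof}

\begin{cor}\label{homs}
Let $n \ge 0$. If $A$ is $n$-connected and $B$ is $(2n+1)$-truncated, then
$\Omega$ is an embedding, and its image consists of those $f$ for which
$|f|(p \sq q) = |f|\,p \sq |f|\,q$ for all $p, q$.
\end{cor}
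\begin{proof}
The case $m = -1$ of Corollary~\ref{maps} gives the embedding, and every
$\Omega F$ preserves concatenation. Suppose $f$ preserves concatenation, and
let $u \coloneqq \psi\,f$. We must inhabit the product \eqref{fibre} describing
$\fib_{\ev_a}\,u$. Each $M\,x$ is $n$-truncated, so the factors are
propositions by Lemma~\ref{sections}(ii). Since $A$ is connected, we need only
treat $x \coloneqq a$, where it is enough to give $u = p_*\,u$ for all
$p : a = a$. We have $p_*\,u = (b,\; q \mapsto |f|(q \sq p^{-1}))$, so
$r \coloneqq |f|(p^{-1})$ does this.
\end{proof}

\section{Applications}

Steps \eqref{one}--\eqref{three} make no assumption on $X$, so they can also be
used to count deloopings when there is more than one. If $X$ is connected, the
right-hand side of \eqref{hspace} is the type of coherent $H$-space structures
on $X$ \cite[Proposition~2.2]{central}: invertibility of each $\mu\,x$ then
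follows from $\mu\,\pt_X = \id$.

\begin{cor}\label{metastable}
If $X$ is $n$-connected and $(3n+2)$-truncated, with $n \ge 0$, then $DX$ is
equivalent to the type of coherent $H$-space structures on $X$.
\end{cor}
Results of this kind are classical for topological spaces; see for example
\cite{hilton}. In type theory, connected $1$-truncated $H$-spaces were
delooped in \cite{eilenberg}.
\begin{proof}
A type $Z$ with a map to $TX$ is equivalently given by its family of fibres
$F : TX \to \UU$ \cite[Theorem~4.8.3]{hottbook}. By the equivalence used in
step \eqref{two}, contractibility of the total space of a family $G$ over $PX$
is equivalent to $(w : PX) \times (G = (w = -))$. So \eqref{three},
\eqref{total} and choice give
\begin{align*}
DX &\simeq (F : TX \to \UU) \times \iscontr\big(((t, y) : PX) \times F\,t\big)\\
&\simeq (w : PX) \times \big((t : TX) \to N(g_{w,t})\big),
\end{align*}
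where $g_{w,t} : |t| \to \UU$ sends $y$ to the type $w = (t, y)$. By
Corollary~\ref{pointedtorsors}, $PX$ is $n$-truncated, so $g_{w,t}$ takes
values in $(n-1)$-truncated types. Since $|t|$ is merely inhabited,
$N(g_{w,t})$ does not change if we replace $\UU$ by its subtype of
$(n-1)$-truncated types, and this subtype is $n$-truncated
\cite[Theorem~7.1.11]{hottbook}. Moreover $|t|$ is $n$-connected, being merely
equivalent to $|X|$. By Lemma~\ref{sections}(ii), $N(g_{w,t})$ is contractible.
Hence $DX \simeq PX$, and \eqref{hspace} finishes the proof.
\end{proof}

\section{Concluding remarks}

The statements of Theorem~\ref{thm} and Corollaries~\ref{pointedtorsors},
\ref{stable}, \ref{maps} and \ref{homs} are W\"arn's, apart from the formula
for $\del(Z)$. So is the equivalence \eqref{hspace}, and our proof of
Corollary~\ref{pointedtorsors} is essentially his. His proof of the theorem
also views the path types of a delooping as torsors, and also relies on the
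fundamental theorem of identity types \cite[Theorem~11.2.2]{intro}. Our
contribution is to use these two ingredients as reversible changes of data.
As a result, no two deloopings are ever compared: the proof of
Theorem~\ref{thm} does not apply $\Omega$ to a map, check a pointed homotopy,
or use Whitehead's principle.

The description \eqref{three} is a type-theoretic counterpart of the classical
recognition of universal principal bundles by their total spaces
\cite[\S19]{steenrod}. For central types, unique deloopings are constructed in
\cite{central} using banded types. Up to the direction of paths, our family $M$
is the part of the relation in \cite[Lemma~9]{warn} that does not mention the
map to be delooped. Lemma~\ref{eval} shows that the rest of that relation can
be dropped.

\end{document}
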